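\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Scott's circumcentre conjecture]{A proof of Scott's circumcentre conjecture for planar convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest area of a planar convex body whose circumcentre is its only interior integral point. It equals $4.045\ldots$ and is attained only by the intersection of a certain triangle with a disc, as Scott conjectured in 1982. For arbitrary lattices of determinant one and $k$ interior lattice points, one of which is the circumcentre, we prove the sharp bound $(2k+1)^2/(2k)$.
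\end{abstract}

\maketitle

\section{Introduction}

Let $K\subseteq\R^2$ be a convex body with $\inte(K)\cap\Z^2=\{0\}$. If $K=-K$, then Minkowski's theorem gives $\area(K)\leq 4$. Without a condition that places the origin centrally, the area is unbounded, as the triangles
\[
T_l:=\conv\{(-1,-1),\ (1/l,-1),\ (-1,2l+1)\},\qquad l\in\Z_{\geq1},
\]
of area $(l+1)^2/l$ from \cite{LZ91} show. Ehrhart \cite{Ehr55} proved the sharp bound $\frac92$ when the origin is the centroid.

Scott \cite{Sco82} asked what happens when the origin is the \emph{circumcentre}, that is, the centre of the smallest disc containing $K$. He conjectured that the maximum is about $4.04$, attained by a truncated triangle of circumradius about $1.593$. Our main result confirms this. For $s>0$ put
\[
K_s:=\{(x,y)\mid x^2+y^2\leq 1+(1+s)^2,\ x\geq-1,\ x+y\leq1,\ y\geq sx-1\},
\]
and let $s_*=0.239\ldots$ be the unique solution in $[\sqrt{3/2}-1,\frac12]$ of
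\begin{equation}\label{eq:sstar}
\arctan\frac{1}{\sqrt{2s^2+4s+3}}=\arctan s+\frac{s(1+s+s^2)}{(1+s)(1+s^2)^2}.
\end{equation}

\begin{thm}\label{thm:scott}
Let $K\subseteq\R^2$ be a convex body with circumcentre $0$ and $\inte(K)\cap\Z^2=\{0\}$. Then
\[
\area(K)\leq\area(K_{s_*})=4.045\ldots
\]
Equality holds if and only if $K$ is the image of $K_{s_*}$ under one of the eight linear isometries of $\Z^2$.
\end{thm}

The circumcentre is not an affine invariant, so this constant is special to the square lattice. It is natural to ask for a bound that holds for every lattice. It is also natural to allow $k$ interior lattice points, where the bound for symmetric bodies is van der Corput's $2(k+1)$ \cite{vdC36}. The next theorem does both.

\begin{thm}\label{thm:general}
Let $\Lambda\subseteq\R^2$ be a lattice of determinant $1$. Let $K$ be a convex body with exactly $k\geq1$ interior points in $\Lambda$, one of which is its circumcentre. Then
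\[
\area(K)\leq 2(k+1)+\frac1{2k}=\frac{(2k+1)^2}{2k}.
\]
For every $k$, equality holds for some $\Lambda$ and $K$.
\end{thm}

Both results are planar phenomena. In dimension three and higher there is no volume bound at all, see Remark \ref{rem:higher}.

Variants of Minkowski's theorem for non-symmetric bodies, and the open questions about them, are surveyed in \cite{Sco88} and \cite[Chapter E]{CFG91}. The best earlier upper bound for Scott's problem that we know of is $\frac92$. It follows from Arkinstall's results \cite{Ark80} on bodies with several chords bisected by the origin, and it is the case $k=1$ of Theorem \ref{thm:general}. Awyong and Scott \cite{AS95} studied the circumradius of the bodies in Scott's problem. The bound $4$ is known when the origin bisects a chord with parallel supporting lines at its ends: one applies Minkowski's theorem to the two symmetrized halves of $K$ (see \cite{Sco88}). Lemma \ref{lem:chambers} extends this idea to three points of contact with the circumcircle.

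For Theorem \ref{thm:general} we use Bohnert's method \cite{Boh23} of slicing along the lattice lines of a lattice width direction. He obtains the bound $2(k+1)+\frac12$ for bodies of lattice width greater than $2$, and Proposition \ref{prop:three} sharpens it.

In the second section we divide the circumdisc into sectors that can be treated independently. The third section bounds the area that $K$ must miss in each sector and ends with the proof of Theorem \ref{thm:scott}. The last section contains the slicing estimates and the proof of Theorem \ref{thm:general}.

\section{Frames and caps of planar convex bodies}

In this section we isolate an affine invariant consequence of the circumcentre condition and derive two area estimates from it.

\begin{defi}
Let $K\subseteq D\subseteq\R^2$ be convex bodies with $D=-D$. We call $K$ \emph{balanced in $D$} if $0\in\inte(K)$ and $0\in\conv(K\cap\partial D)$. We call $K$ \emph{balanced} if such a $D$ exists.
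\end{defi}

\begin{rem}\label{rem:circum}
It is well known that a disc $D\supseteq K$ with centre $0$ is the circumdisc of $K$ if and only if $0\in\conv(K\cap\partial D)$. So a body with circumcentre $0\in\inte(K)$ is balanced in its circumdisc, and all its images under invertible linear maps are balanced.
\end{rem}

\begin{defi}
Let $K$ be balanced in $D$. By Carath\'eodory's theorem, $K\cap\partial D$ contains two opposite points or the vertices of a triangle with $0$ in its interior. We fix such a set and call it the \emph{frame}. The rays from $0$ through its points cut the plane into two or three open \emph{sectors}, each of angle at most $\pi$. The \emph{loss} of a union $U$ of sectors is
\[
\lambda(U):=\area\bigl(U\cap(D\setminus K)\bigr).
\]
A \emph{cap at} $z\in\inte(D)\setminus\inte(K)$ is a set $H\cap\inte(D)$, where $H$ is a closed half-plane with $z\in\partial H$ and $H\cap\inte(K)=\emptyset$.
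\end{defi}

There is a cap at each such $z$ by the separation theorem. The area of $K$ is the area of $D$ minus the sum of the losses of the sectors.

\begin{lemma}\label{lem:cap}
Every cap lies in a single sector.
\end{lemma}
\begin{proof}
The ray through a frame point $c$ meets $\inte(D)$ in the half-open segment $[0,c)\subseteq\inte(K)$. So a cap meets none of these rays, and it is connected.
\end{proof}

\begin{lemma}\label{lem:chambers}
Let $K$ be balanced in $D$, with $\inte(K)\cap\Z^2=\{0\}$ and $\area(K)>4$. Put $Z:=(\inte(D)\cap\Z^2)\setminus\{0\}$. Then the frame has three points, and each of the six open cones cut out by the lines joining them to $0$ contains a point of $Z$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cap} and $Z=-Z$, no point of $Z$ lies on a line through $0$ and a frame point. Call a union $U$ of sectors \emph{full} if it contains $z$ or $-z$ for every $z\in Z$.

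If $U$ is full, choose a cap at each point of $Z\cap U$, and remove these caps and their negatives from $\inte(D)$. By Lemma \ref{lem:cap} the removed area is at most $2\lambda(U)$. The remainder is open, convex and symmetric, and contains no non-zero integral point. Minkowski's theorem therefore gives
\[
\lambda(U)\geq\tfrac12(\area(D)-4).
\]
Since $\area(K)>4$, the sectors cannot be divided into two full unions.

For a frame with two points both sectors are full. So the frame has three points. Number the six cones cyclically, so that $C_{i+3}=-C_i$ and the sectors consist of the pairs $(C_1,C_2)$, $(C_3,C_4)$, $(C_5,C_6)$. Suppose that a cone misses $Z$. Then so does its negative, and after renumbering the sectors these two cones are $C_3$ and $C_6$. The first sector is now full. The union of the other two contains $-C_1$ and $-C_2$, so it is full as well, a contradiction.
\end{proof}

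\begin{lemma}\label{lem:strip}
Let $K$ be balanced, with $k_0$ interior integral points on the line $y=0$. Then for every $h>0$
\[
\area(K\cap\{|y|\leq h\})\leq 2h(k_0+1).
\]
\end{lemma}
\begin{proof}
Let $(q_+,0)$ and $(-q_-,0)$ be the first integral points outside $\inte(K)$ on either side of $0$, so that $q_++q_-=k_0+1$. Choose closed half-planes $H_\pm$ that miss $\inte(K)$ and have these points on their boundaries. If the point is not in $\inte(D)$, we let its half-plane miss $\inte(D)$. Opposite rays do not lie in a common sector, so $H_+\cap H_-\cap\inte(D)=\emptyset$ by Lemma \ref{lem:cap}.

Put $E:=D\cap\{|y|\leq h\}$. Removing $H_+$ and $-H_+$ from $E$ leaves a subset of a parallelogram of area $4hq_+$. Hence $\area(E\cap H_+)\geq\frac12\area(E)-2hq_+$, and likewise for $H_-$. Subtracting both areas from $\area(E)$ gives the claim.
\end{proof}

\section{Area bound for one interior point in the square lattice}

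In this section $K$ satisfies the hypotheses of Theorem \ref{thm:scott} and has $\area(K)>4$. We let $D$ be its circumdisc, $R$ the radius of $D$, and $e_1,e_2$ the standard basis. By Lemma \ref{lem:chambers} the set $Z$ contains three pairwise non-parallel vectors, so $R>\sqrt2$. We put
\[
t:=\sqrt{R^2-1},\qquad s:=t-1>0.
\]
A line at distance $h\leq R$ from $0$ cuts from $D$ a segment of area
\[
\sigma(h):=R^2\arccos(h/R)-h\sqrt{R^2-h^2},\qquad \sigma'(h)=-2\sqrt{R^2-h^2}.
\]

\subsection{The position of the frame}

\begin{prop}\label{prop:position}
We have $R\leq2$. After applying a linear isometry of $\Z^2$, the three sectors $S_1,S_2,S_3$ satisfy
\[
e_1,e_2\in S_1,\qquad -e_1,\,(-1,-1)\in S_2,\qquad -e_2\in S_3.
\]
\end{prop}
\begin{proof}
The \emph{chord} of a sector joins its two frame points. If the sector has angle $\alpha$, the chord has distance $R\cos(\alpha/2)$ from $0$. Every integral point of the sector lies on or beyond the chord, because it is not in $\inte(K)$.

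Each of the four points $\pm e_1,\pm e_2$ lies in a sector, and no sector contains opposite points. Suppose that a sector $S$ contains none of the four. Then each of the other two sectors contains two adjacent ones. Their midpoint lies on or beyond the chord, so the chord has distance at most $1/\sqrt2$ from $0$. Define $\delta\in(0,\pi/4)$ by $\sin\delta=1/(\sqrt2R)$. These two sectors have angles at least $\pi-2\delta$, so $S$ has angle at most $4\delta$. Thus
\[
R-\frac1R=R\cos2\delta\leq|z|<R\qquad\text{for all }z\in Z\cap S.
\]

The sector $S$ lies in an open quadrant, and by Lemma \ref{lem:chambers} it contains two non-parallel points $z_1,z_2\in Z$. This forces $R>\sqrt5$. Choose them with $|\det(z_1,z_2)|$ minimal. Then the triangle $\conv\{0,z_1,z_2\}$ contains no further integral point, so $|z_1||z_2|\sin\varphi=1$, where $\varphi<\pi/2$ is the angle between them. Using $1-\cos\varphi\leq\sin^2\varphi$ and $(R-1/R)^2>16/5$, we get
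\begin{align*}
|z_1-z_2|^2&=(|z_1|-|z_2|)^2+2|z_1||z_2|(1-\cos\varphi)\\
&\leq\frac1{R^2}+\frac{2}{|z_1||z_2|}<\frac15+\frac58<1.
\end{align*}
This is impossible for distinct integral points.

So every sector contains one of $\pm e_1,\pm e_2$, and all three chords have distance at most $1$ from $0$. Some sector has angle at most $2\pi/3$, which gives $R\leq2$. After a rotation we have $e_1,e_2\in S_1$, $-e_1\in S_2$ and $-e_2\in S_3$. The point $(-1,-1)\in Z$ lies in $S_2$ or $S_3$. In the second case we reflect in the line $x=y$.
\end{proof}

\subsection{The losses of the three sectors}

We keep the normalization of Proposition \ref{prop:position}.

\begin{prop}\label{prop:S23}
We have
\[
\lambda(S_2)+\lambda(S_3)\geq\sigma(1)+\sigma\bigl((1+s^2)^{-1/2}\bigr).
\]
If equality holds, then $K\subseteq\{x\geq-1,\ y\geq sx-1\}$.
\end{prop}
\begin{proof}
Write $d(\tau):=(1+\tau^2)^{-1/2}$. The frame point between $S_2$ and $S_3$ is $c=(-c_1,-c_2)$ with $0<c_1<c_2$ and $c_1^2+c_2^2=1+t^2$. In particular $c_2>1$.

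A cap at $-e_2$ is cut off by a line $y=\tau x-1$, which has distance $d(\tau)$ from $0$. Since $c\in K$, we have
\[
\tau\geq\tau_0:=\frac{c_2-1}{c_1}>0,\qquad\text{so}\qquad\lambda(S_3)\geq\sigma(d(\tau))\geq\sigma(d(\tau_0)).
\]

Suppose that $c_1\leq1$. Then $c_2\geq t$ and $\tau_0\geq s$. A cap at $-e_1$ has area at least $\sigma(1)$, with equality only for the line $x=-1$. This proves the inequality and the statement about equality in this case.

Now let $\varepsilon:=c_1-1>0$. We show that the inequality is strict. Define $\omega\in(0,\pi/4)$ by $\tan\omega=\varepsilon/(c_2-1)$. Since $c_2<R\leq2$, we have $\tan\omega>\varepsilon$. A cap at $(-1,-1)$ is cut off by a line with outer normal $-(\cos\theta,\sin\theta)$ and distance $h=\cos\theta+\sin\theta>0$ from $0$, where $-\pi/4<\theta<3\pi/4$. The condition $c\in K$ reads $\sin(\theta+\omega)\leq0$, so $\theta\leq-\omega$. Therefore
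\[
1-h\geq1-\cos\omega+\sin\omega=\tan\omega+(1-\cos\omega)(1-\tan\omega)>\varepsilon.
\]
As $|\sigma'|\geq2t$ on $[0,1]$, it follows that
\[
\lambda(S_2)\geq\sigma(h)\geq\sigma(1)+2t\varepsilon.
\]

On the other hand $0<t-c_2=(c_1^2-1)/(t+c_2)\leq\varepsilon$, and so
\[
0<s-\tau_0=\frac{s\varepsilon+t-c_2}{c_1}\leq t\varepsilon.
\]
With $|d'|\leq\frac25$ and $|\sigma'|\leq2R\leq4$ we obtain $\lambda(S_3)\geq\sigma(d(s))-\frac85t\varepsilon$. Adding the two estimates finishes the proof.
\end{proof}

For the sector $S_1$ there are two regimes. We put
\[
w:=\begin{cases}\sqrt{R^2/2-1}&\text{if }R^2\leq\frac52,\\[2pt] 1/\sqrt{2R^2-1}&\text{if }R^2\geq\frac52,\end{cases}
\qquad
P:=\begin{cases}2(1-w)&\text{if }R^2\leq\frac52,\\[2pt] 1/(2w)&\text{if }R^2\geq\frac52.\end{cases}
\]
Both are continuous functions of $R$, and $0<w\leq\frac12$.

\begin{prop}\label{prop:S1}
We have
\[
\lambda(S_1)\geq R^2\left(\frac\pi2-\arctan w\right)-P.
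\]
If $R^2\geq\frac52$ and equality holds, then $K\subseteq\{x+y\leq1\}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:cap}, the loss $\lambda(S_1)$ is at least the minimum of $\area(D\cap(H_1\cup H_2))$ over all closed half-planes $H_i$ with $e_i\in\partial H_i$. The minimum exists by compactness. The choice $H_1=H_2=\{x+y\geq1\}$ shows that it is at most $\sigma(1/\sqrt2)<\pi R^2/2$. Consider a minimizing pair.

\emph{Case 1: one $H_i$ contains both $e_1$ and $e_2$.} Then it contains $(\frac12,\frac12)$, so it covers area at least $\sigma(1/\sqrt2)$ of $D$. By minimality equality holds, and $H_i=\{x+y\geq1\}$.

This case cannot occur for $R^2<\frac52$. Indeed, start with both lines equal to $x+y=1$, and rotate them about $e_1$ and $e_2$ by an angle $\theta$, so that their common point moves outwards along the diagonal. At $\theta=0$ the uncovered area grows at the rate
\[
\tfrac12-\Bigl(\sqrt{R^2-\tfrac12}-\tfrac1{\sqrt2}\Bigr)^2,
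\]
which is positive for $R^2<\frac52$.

\emph{Case 2: $e_1\notin H_2$ and $e_2\notin H_1$.} Then $e_1$ is an interior point of the convex set $D\setminus H_2$. It divides the chord of this set on $\partial H_1$ into parts of lengths $a$ and $b$. Rotating $H_1$ about $e_1$ changes the area at the rate $\pm(a^2-b^2)/2$, so $e_1$ is the midpoint of that chord. The same holds for $e_2$.

If the two lines did not meet in $\inte(D)$, both chords would be full chords of $D$. The lines would then be $x=1$ and $y=1$, which do meet in $\inte(D)$. So they meet in a point $v\in\inte(D)$, and $|2e_1-v|=|2e_2-v|=R$. Hence $v=(u,u)$ and $R^2=2+2(1-u)^2$. From $|v|<R\leq2$ we get $0\leq u<1$.

The uncovered part of $D$ is its intersection with the cone at $v$ spanned by $e_1-v$ and $e_2-v$. The two lines are distinct, so $u\neq\frac12$. For $u<\frac12$ the cone lies in $\{x+y\geq0\}$, contrary to minimality. So $u>\frac12$, which means $R^2<\frac52$ and $u=1-w$.

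Thus Case 1 occurs exactly for $R^2\geq\frac52$, where the asserted bound equals $\sigma(1/\sqrt2)$. In Case 2 the covered arc runs from $(1+w,w-1)$ to $(w-1,1+w)$ and has angle $\pi-2\arctan w$. The covered region is the circular sector over this arc, minus two triangles of area $1-w$ each. This again gives the asserted bound.
\end{proof}

\subsection{The optimal circumradius}

\begin{proof}[Proof of Theorem \ref{thm:scott}]
We may assume $\area(K)>4$. From $(1+t^2)(1+s^2)=(1+st)^2+1$ we get
\begin{align*}
\sigma(1)+\sigma\bigl((1+s^2)^{-1/2}\bigr)&=R^2\bigl(\arctan t+\arctan(1+st)\bigr)-t-\frac{1+st}{1+s^2}\\
&=R^2\left(\frac\pi2+\arctan s\right)-2-s-\frac{s}{1+s^2}.
\end{align*}
Propositions \ref{prop:S23} and \ref{prop:S1} therefore give
\[
\area(K)\leq F(s):=R^2(\arctan w-\arctan s)+P+2+s+\frac s{1+s^2},
\]
where $R^2=2+2s+s^2$. In both regimes $dP/dw=-R^2/(1+w^2)$, so the terms with $dw/ds$ cancel in the derivative. We find
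\[
\frac{F'(s)}{2(1+s)}=\arctan w-\arctan s-g(s),\qquad g(s):=\frac{s(1+s+s^2)}{(1+s)(1+s^2)^2}.
\]
Note that $0<g(s)\leq s$. Moreover $g$ is increasing on $[0,\frac12]$, as both $s/(1+s^2)^2$ and $(1+s+s^2)/(1+s)$ are. The regimes meet at $s_0:=\sqrt{3/2}-1<0.225$.

For $0<s\leq s_0$ we have $w=\sqrt{s+s^2/2}\geq2.2s$. Since $w\leq\frac12$, this gives $\arctan w\geq0.92w>2s$, so $F'(s)>0$. For $s\geq\frac12$ we have $w\leq s$, so $F'(s)<0$. On $[s_0,\frac12]$ the function $\arctan w-\arctan s-g(s)$ is strictly decreasing. Hence $F$ has a unique maximum, at the solution $s_*$ of \eqref{eq:sstar}. Evaluation gives $0.239<s_*<0.240$, $R\approx1.593$ and $F(s_*)\approx4.0457$.

We check that $K_{s_*}$ attains this value. Its disc contains only eight non-zero integral points, namely $\pm e_1,\pm e_2,(\pm1,\pm1)$, and none of them is interior to $K_{s_*}$. The three lines cut off the arcs with polar angles approximately
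\[
(-19^\circ,109^\circ),\qquad(129^\circ,231^\circ),\qquad(231^\circ,336^\circ),
\]
where the last two share exactly the endpoint $(-1,-1-s_*)$. So the three segments do not overlap, and $\area(K_{s_*})=F(s_*)$. This endpoint and the points of the circle at $120^\circ$ and $340^\circ$ belong to $K_{s_*}$ and have $0$ in their convex hull. By Remark \ref{rem:circum}, the circumcentre is $0$.

Finally, if $\area(K)=F(s_*)$, then $s=s_*$ and equality holds in Propositions \ref{prop:S23} and \ref{prop:S1}. So after the isometry of Proposition \ref{prop:position} we have $K\subseteq K_{s_*}$, and hence $K=K_{s_*}$.
\end{proof}

\section{Area bounds for arbitrary lattices}

In this section we bound the area of a balanced body $K$ with $k\geq1$ interior points in $\Z^2$. After a linear unimodular transformation we may assume that $y$ is a \emph{lattice width direction}, that is, the range of $y$ on $K$ is shortest among all non-zero integral linear forms. Let $[y_-,y_+]$ be this range.

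We write $l(y)$ for the length of the horizontal slice of $K$ at height $y$. The function $l$ is concave on $[y_-,y_+]$, and we fix a point $y_0$ where it is maximal. Let $A(u,v)$ be the area of $K\cap\{u\leq y\leq v\}$. For an integer $j\in(y_-,y_+)$ put $l_j:=l(j)$, and let $k_j$ be the number of interior integral points at height $j$. Then $l_j\leq k_j+1$.

The next lemma is due to Bohnert \cite[Section 2]{Boh23}, and the estimates after it are variants of those in \cite[Section 3]{Boh23}. We include the short proofs.

\begin{lemma}\label{lem:width}
We have $l(h)\geq\min(h-y_-,\,y_+-h)$ for all $h\in[y_-,y_+]$.
\end{lemma}
\begin{proof}
Suppose not, and put $W:=y_+-y_-$. Supporting lines at the ends of the slice at height $h$, together with the lines $y=y_\pm$, bound a trapezoid containing $K$. Both of its horizontal sides are shorter than $W$, and their mean length is less than $W/2$. After an integral shear, the $x$-coordinates of their midpoints differ by at most $W/2$. The range of $x$ on the trapezoid is then shorter than $W$, a contradiction.
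\end{proof}

\begin{lemma}\label{lem:slice}
The following estimates hold, as do their mirror images under $y\mapsto-y$.
\begin{enumerate}
\item[(a)] If $[u,v]\subseteq[y_-,y_+]$, then $A(u,v)\leq(v-u)\,l(\frac{u+v}2)$.
\item[(b)] If $y_0\leq j$, then $A(j,j+1)\leq l_j$. If also $j+1<y_+$, then $A(j-\theta,j+1)\leq(1+\theta)l_j$ for $0\leq\theta\leq1$.
\item[(c)] Let $n$ be the largest integer less than $y_+$, and suppose that $k_n=0$ and $\kappa:=k_{n-1}\geq1$. Then
\[
l_{n-1}+A(n,y_+)\leq\kappa+1+\frac1{2\kappa}.
\]
\item[(d)] If in \textup{(c)} also $y_0\leq n-1$, then $A(n-1,y_+)\leq\kappa+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is concavity. For (b), take an affine majorant of $l$ that agrees with $l$ at $j$ and has slope at most $0$. If $j+1<y_+$, it is non-negative up to $j+1$, and we integrate it.

For (c), put $\delta:=\kappa+1-l_{n-1}\geq0$. Concavity and $l_n\leq1$ give $l(n+r)\leq\max(1-\kappa r,0)+\delta r$ for $0\leq r\leq y_+-n\leq1$. So $A(n,y_+)\leq\frac1{2\kappa}+\frac\delta2$.

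For (d), put $b:=y_+-n$. By (a) and monotonicity, the area is at most $2bl_n+(1-b)l_{n-1}\leq\kappa+1$.
\end{proof}

In the next two proofs, the letters (a)--(d) refer to this lemma.

\subsection{Bodies meeting at most two integral lines}

\begin{prop}\label{prop:two}
If $K$ is balanced and $(y_-,y_+)$ contains at most two integers, then $\area(K)\leq2(k+1)+\frac1{2k}$.
\end{prop}
\begin{proof}
If $0$ is the only such integer, we apply Lemma \ref{lem:strip} with $h=1$. Otherwise we may assume $[y_-,y_+]=[-a,1+b]$ with $0<a,b\leq1$. Note that $k_0\geq1$.

If $y_0\geq1$, then (b) gives $\area(K)\leq2l_1+l_0\leq2(k+1)$. If $y_0<1$ and $k_1\geq1$, then Lemma \ref{lem:strip} and (b) give $\area(K)\leq2(k_0+1)+l_1\leq2(k+1)$.

So let $y_0<1$, $k_1=0$ and $k=k_0$. If $y_0\leq0$, then $\area(K)\leq2l_0+A(1,y_+)$ by (b), and (c) gives the claim. If $0<y_0<1$, then $A(1-b,1+b)\leq2b\leq b(k+1)$ by (a). It remains to see that
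\[
A(-a,1-b)\leq(2-b)(k+1).
\]
For $a\leq1-b$ this follows from Lemma \ref{lem:strip} with $h=1-b$. For $a>1-b$ it follows from (a), because the midpoint of $[-a,1-b]$ is negative and so $l$ is at most $l_0$ there.
\end{proof}

\subsection{Bodies meeting at least three integral lines}

Here we do not need $K$ to be balanced.

\begin{prop}\label{prop:three}
If $(y_-,y_+)$ contains $m\geq3$ integers, then $\area(K)\leq2(k+1)+\frac1{2k}$.
\end{prop}
\begin{proof}
After an integral translation and possibly a reflection, these integers are $1,\ldots,m$ and $y_0\leq\frac{m+1}2$. Put $a:=1-y_-$ and $c:=\max(1,\lceil y_0\rceil)\leq m-1$. By Lemma \ref{lem:width} we have $l_j>1$, and hence $k_j\geq1$, for $1<j<m$. Also $k_c\geq1$, since $l_1\geq l_2$ if $c=1$.

Let $\sum'$ denote a sum over indices with $k_j\geq1$. We claim that
\begin{equation}\label{eq:lower}
A(y_-,c+1)\leq l_c+(k_c+1)+\sideset{}{'}\sum_{j<c}(k_j+1).
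\end{equation}
If $c=2$ and $k_1=0$, we cut at height $1+a$. Then (a) and (b) give the bound $2a+(2-a)l_2\leq l_2+k_2+1$. In all other cases we use $A(c-1,c+1)\leq2l_c$ and $A(j-1,j)\leq l_j$ for $j<c$, except that for $k_1=0$ we treat the two lowest strips together by (d). This proves \eqref{eq:lower}.

In the same way $A(c+1,y_+)\leq\sum'_{j>c}(k_j+1)$, unless $c=m-1$ and $k_m=0$. Since $k_j+1\leq2k_j$ in these sums, we get $\area(K)\leq2(k+1)$ outside this exceptional case. In the exceptional case $m\leq4$, and \eqref{eq:lower} and (c) give
\begin{equation}\label{eq:exc}
\area(K)\leq2(k_c+1)+\frac1{2k_c}+\sideset{}{'}\sum_{j<c}(k_j+1).
\end{equation}

\emph{The case $m=3$.} Here $1<y_0\leq2$, and \eqref{eq:exc} suffices unless $k_1=1$. Assume $k_1=1$, so that $A(1-a,1+a)\leq4a$. If $k_2\geq2$, then (b) and (c) give
\[
\area(K)\leq4a+(2-a)(k_2+1)+\tfrac14\leq2k+\tfrac54.
\]
If $k_2=1$, then $l\leq2l_2\leq4$ on $[1,2]$ by concavity, and $A(2,y_+)\leq2$ by (d). So $\area(K)\leq4a+4(1-a)+2=2(k+1)$.

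\emph{The case $m=4$.} Here $2<y_0<3$, and $A(3,y_+)\leq k_3+1$ by (d). If $k_1\geq1$, then $\area(K)\leq l_1+2l_2+k_3+1\leq2(k+1)$. If $k_2\geq2$, then \eqref{eq:exc} suffices.

So let $k_1=0$ and $k_2=1$. Then $A(y_-,2)\leq2$ by (d). Moreover $l(y)\leq2+\mu(y-2)$, where $\mu$ is the slope of a supporting line of $l$ at $2$, and $0\leq\mu\leq l_2-l_1\leq2$. Hence $A(2,3)\leq3$ and $\area(K)\leq k+5$, which suffices for $k\geq3$. For $k=2$ we use
\[
A\bigl(y_-,\tfrac52\bigr)\leq\frac{2}{\max(1,\mu)}+1+\frac\mu8\leq\frac{25}8.
\]
The same bound holds for $A(\frac52,y_+)$ by symmetry. So $\area(K)\leq\frac{25}4=2(k+1)+\frac1{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We move the circumcentre to $0$ and map $\Lambda$ to $\Z^2$ by an area preserving linear map. The image of $K$ is balanced, so the bound follows from Propositions \ref{prop:two} and \ref{prop:three}.

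For sharpness, take the triangle with vertices
\[
v_1=(-2,-1),\qquad v_2=(2k-1,-1),\qquad v_3=\bigl(\tfrac1k,1+\tfrac1k\bigr).
\]
Its area is $(2k+1)^2/(2k)$, and its interior integral points are $(0,0),\ldots,(k-1,0)$. We have $kv_1+v_2+kv_3=0$. There is a triangle with side lengths $k,1,k$, so there are unit vectors $u_1,u_2,u_3$ spanning $\R^2$ with $ku_1+u_2+ku_3=0$. The linear map $v_i\mapsto u_i$ sends our triangle to one with circumcentre $0$. After rescaling this map to preserve area, we take for $\Lambda$ the image of $\Z^2$.
\end{proof}

\begin{rem}
We do not determine the exact maximum for the square lattice when $k\geq2$. It lies between $2(k+1)$ and $2(k+1)+\frac1{2k}$, because the trapezoid $\conv\{\pm(k,1),(k-2,1),(k,-1)\}$ has circumcentre $0$, area $2(k+1)$ and $k$ interior integral points.
\end{rem}

\begin{rem}\label{rem:higher}
For $d\geq3$, convex bodies in $\R^d$ whose circumcentre is their only interior integral point can have arbitrarily large volume. Put $T:=T_l\times[-1,1]^{d-3}$. For an integer $N\geq2$ let
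\[
p(x):=(Nx_1-x_2,\ldots,Nx_{d-1}-x_d),\qquad z:=(1,N,\ldots,N^{d-1}).
\]
Then $p$ maps $\Z^d$ onto $\Z^{d-1}$ with kernel $\Z z$. So $0$ is the only interior integral point of $K:=p^{-1}(T)\cap\{|x|\leq|z|\}$, and it is the circumcentre because $\pm z\in K$. The cross-section $p^{-1}(T)\cap z^\perp$ has volume $\vol(T)/|z|$, and its diameter tends to $0$ as $N\to\infty$. Hence $\vol(K)\to2\vol(T)$, which is unbounded in $l$.
\end{rem}

\end{document}
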